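\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gcp}{\gamma_{\mathrm{cp}}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Non-solvable groups as squares of double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D40, 20D08, 20E42, 05E30}
\keywords{double cosets, triple factorization, orbital graphs, O'Nan group}

\begin{abstract}
Cannon, Garonzi, Levy, Mar\'oti and Simion proved that every finite non-solvable group is the square of a double coset of a proper subgroup, and hence a product of three conjugates of that subgroup. Their proof uses machine computations for $27$ simple groups. We give a proof which can be checked by hand from published data on the simple groups. The pigeonhole principle settles $21$ of the $27$ groups, and one trace inequality settles five more. For the O'Nan group we combine this inequality with arguments inside centralizers.
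\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, let $\gcp(G)$ be the least number of conjugates of one proper subgroup whose product is $G$. This number is at least $3$, since $G=AA^{g}$ gives $G=Ag^{-1}A$ and so $G=A$. Garonzi and Levy \cite{GL} showed that $\gcp(G)\le 36$ when $G$ is finite and non-solvable. The exact value was found by Cannon, Garonzi, Levy, Mar\'oti and Simion, and our purpose is to simplify the proof of their result.

\begin{theorem}[{\cite[Theorem 2]{CGLMS}}]\label{main}
Every finite non-solvable group $G$ has a proper subgroup $A$ and an element $x$ with $G=(AxA)^2$. Consequently $\gcp(G)=3$.
\end{theorem}

Like the original proof, ours reduces to simple groups and uses their classification. The reduction is the Frattini argument of \cite{GL}, applied directly to a chief factor so that no wreath products are needed. The groups of Lie type are covered by the next result.

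\begin{theorem}[{\cite[Theorem 3]{CGLMS}}]\label{BN}
If $G$ has a $BN$-pair whose Weyl group is finite, with longest element $w_0$, then $G=(Bw_0B)^2$.
\end{theorem}

The short proof in Section \ref{sec:BN} is the argument of \cite{CGLMS} without the dioid and the free monoid used there. The geometric form of the statement, that two chambers of a thick spherical building have a common opposite, goes back to Tits \cite{Tits}.

The new part concerns the sporadic groups and the Tits group. In \cite{CGLMS}, $26$ of these are treated by computing the structure constants of a Hecke algebra in GAP. We use none of these constants. For $21$ groups some double coset contains more than half of the group, so its square is the whole group. For five others it is enough to substitute four known integers into one inequality.

The remaining group is the O'Nan group, for which \cite{CGLMS} uses a specially written randomized search in MAGMA. Section \ref{sec:ON}, the longest part of this paper, replaces that search by a proof of the following statement.

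\begin{proposition}\label{ON}
Let $S=O'N$, and let $A\cong J_1$ be the centralizer in $S$ of an involution in $\Aut(S)\setminus S$. Then $S=(AxA)^2$ for some $x\in S$.
\end{proposition}

\begin{remark}
Besides the classification and the basic theory of $BN$-pairs, we quote facts from the Atlas \cite{Atlas} and the published degrees and subdegrees listed in the appendix. Computers helped to compile some of those sources, but every deduction from them is made here by hand.
\end{remark}

Finally, we mention the origins of our other tools. Bounding eigenvalues by means of their multiplicities is the method of Sarnak and Xue \cite{SX}. It was applied to products of subsets by Gowers \cite{Gowers} and by Babai, Nikolov and Pyber \cite{BNP}. The pigeonhole argument is folklore; Burness and Giudici \cite{BG} use it to find common neighbours in Saxl graphs.

\section{Squares of Double Cosets}

Let $S$ act transitively on a set $\Omega$ of size $n$, and let $A$ be the stabilizer of a point $\alpha$. An \emph{orbital} is an orbit on $\Omega\times\Omega$, and its \emph{valency} is its size divided by $n$. The valencies are the subdegrees of $S$. We view a symmetric non-diagonal orbital as a graph on $\Omega$.

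\begin{lemma}\label{easy}
Let $\Gamma$ be the orbital containing $(\alpha,\alpha^x)$, and let $k$ be its valency. Each of the following implies $S=(AxA)^2$.

(a) $k>n/2$.

(b) $\Gamma$ is a graph in which any two vertices have a common neighbour.
\end{lemma}

\begin{proof}
Put $D=AxA=\{h\in S:(\alpha,\alpha^h)\in\Gamma\}$ and let $g\in S$. In case (a) we have $|D|>|S|/2$, so $gD^{-1}$ meets $D$. In case (b), let $\alpha^h$ be a common neighbour of $\alpha$ and $\alpha^g$. Then $gh^{-1}$ and $h$ lie in $D$.
\end{proof}

\begin{lemma}\label{trace}
Let a group $X$ act transitively on the $n$ vertices of a graph of valency $k>0$, preserving adjacency. Let $\mu_1,\dots,\mu_{n-1}$ be the eigenvalues of the adjacency matrix on the vectors with coordinate sum $0$. Then $\sum\mu_j^2=k(n-k)$. Suppose that
\begin{equation}\label{fourth}
\sum\mu_j^4\le k^2(n-k)^2/d,
\end{equation}
as is the case when each of these eigenvalues occurs at least $d$ times. Then two vertices have a common neighbour whenever the valency $\ell$ of their $X$-orbital satisfies
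\begin{equation}\label{criterion}
\ell d>n\,(n/k-1)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix. The first assertion is $\tr M^2=nk$. If each eigenvalue occurs at least $d$ times, then $\mu_j^2\le k(n-k)/d$ for all $j$, which gives \eqref{fourth}.

The entries of $M^2$ count common neighbours. Subtracting $k^2/n$ from every entry leaves a symmetric matrix with eigenvalues $0,\mu_1^2,\dots,\mu_{n-1}^2$, so the squares of its entries add up to $\sum\mu_j^4$. If the two vertices have no common neighbour, at least $n\ell$ of these entries equal $-k^2/n$. Hence $\ell k^4/n\le k^2(n-k)^2/d$, contrary to \eqref{criterion}.
\end{proof}

\section{Groups with a $BN$-pair}\label{sec:BN}

Let $W$ be the Weyl group and $l$ its length function, and write $D_w=BwB$. We use the following standard facts (\cite[Ch.~IV, \S2]{Bourbaki}, \cite[\S1.8]{Humphreys}). The sets $D_w$ cover $G$. If $l(uv)=l(u)+l(v)$, then $D_uD_v=D_{uv}$. If $s$ is a simple reflection with $l(sw)<l(w)$, then $D_sD_w\supseteq D_w$. Lastly, $l(u)+l(u^{-1}w_0)=l(w_0)$ for all $u\in W$.

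\begin{proof}[Proof of Theorem \ref{BN}]
Put $D=D_{w_0}$. Then $D_sD\supseteq D$ for every simple reflection $s$, and so $D_vD\supseteq D$ for every $v\in W$. For any $u\in W$ it follows that
\[
D^2=D_uD_{u^{-1}w_0}D\supseteq D_uD\supseteq D_{uw_0}.\qedhere
\]
\end{proof}

\section{The O'Nan group}\label{sec:ON}

In this section $S=O'N$, $X=\Aut(S)=S.2$, and $\Omega$ is the set of involutions in $X\setminus S$. We construct two orbital graphs on $\Omega$. Pairs of vertices whose stabilizer in $S$ has order greater than $2$ will be shown directly to have a common neighbour in both graphs. For one of the graphs, Lemma \ref{trace} will cover all other pairs.

We use these facts from \cite{Atlas}; see also \cite{ONan}, and \cite[Appendix A]{DMO} for the character table.

\begin{itemize}
\item[(F1)] $S$ is transitive on $\Omega$, and $n=|\Omega|=2624832$. The stabilizer is $J_1$, of order $175560=2^3\cdot3\cdot5\cdot7\cdot11\cdot19$. In $J_1$ there is one class of elements of order $2$ and one of order $3$. Its elements of orders $2,3,5,7$ have centralizers $2\times A_5$, $3\times D_{10}$, $5\times S_3$, $7$. Its Sylow $2$-subgroup is $2^3$, with normalizer $2^3{:}7{:}3$.
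\item[(F2)] An involution $z\in S$ has centralizer $H_z.2$, where $H_z\cong4_2{\cdot}L_3(4)$ is quasisimple of order $80640$. The centre $Z_z$ of $H_z$ is cyclic of order $4$, contains $z$, and satisfies $C_S(Z_z)=H_z$.
\item[(F3)] In $S$, an element of order $3$ has centralizer $T\times L\cong3^2\times A_6$, and $C_S(L)=T{:}4$ is a Frobenius group. An element of order $5$ has centralizer isomorphic to $5\times(T{:}4)$. The Sylow $7$-subgroups are non-abelian of order $7^3$, and an element of order $7$ has centralizer of order $49$ or $1372$. Elements of order $11$ or $19$ generate their centralizers.
\item[(F4)] The non-trivial irreducible characters of $S$ of degree less than $25916$ are a character $\chi$ of degree $10944$ and two characters of degree $13376$. The latter two are interchanged by $X$.
\end{itemize}

\subsection{Two matrix calculations}

\begin{lemma}\label{A6}
Let $K$ be a class of elements of order $5$ in $L_2(9)\cong A_6$. For any involutions $p,q\in PGL_2(9)\setminus L_2(9)$ there is another such involution $v$ with $pv,qv\in K$.
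\end{lemma}

\begin{proof}
Fix a non-square $\nu\in\F_9$. On the $2\times2$ matrices of trace $0$, the form $(p,q)=\tr(pq)/(2\nu)$ has non-square discriminant. The involutions in question are represented by the pairs $\pm p$ with $(p,p)=1$. The matrix $pv/\nu$ has determinant $1$ and trace $2(p,v)$. Thus $pv\in K$ exactly when $(p,v)=\pm\xi$, where $\xi^2=-i$ and $i$ is a square root of $-1$ determined by $K$.

We may assume $q\ne\pm p$. Put $x=(p,q)$. Then $x\neq\pm1$, for otherwise $p\mp q$ would be isotropic in the anisotropic plane $p^\perp$. Changing the sign of $q$ if necessary, we have $x\in\{0,\,i,\,1-i,\,-1-i\}$. Set
\[
v=\xi(p+q)/(1+x)+w,\qquad w\perp p,q.
\]
Then $(p,v)=(q,v)=\xi$, and $(v,v)=1$ provided that $(w,w)=(1+x-i)/(1+x)$. As $\langle p,q\rangle$ has discriminant $1-x^2$, such a $w$ exists if $(1-x)(1+x-i)$ is a non-square. This product is $1-i$ for the first two values of $x$ and $-1-i$ for the last two. The non-zero squares are $\pm1,\pm i$.
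\end{proof}

For $g\in SL_3(4)$ let $g^*$ be the reflection of $g$ in the antidiagonal. Let $N$ be the upper triangular nilpotent Jordan block of size $3$. The upper unitriangular matrices with $g^*=g$ form the group $\mathcal E=\{I+\alpha N+\beta N^2:\alpha,\beta\in\F_4\}$.

\begin{lemma}\label{L34}
Let $K$ be a class of elements of order $5$ in $L_3(4)$, and let $g\in\mathcal E$. There is $a\in SL_3(4)$ with $a^*=a$ such that the images of $a$ and $ga$ lie in $K$.
\end{lemma}

\begin{proof}
There are two such classes, one for each $\theta\in\F_4\setminus\F_2$. They are represented by the matrices with $\tr a=\tr a^{-1}=\theta$. Given $(s,v)\ne(0,0)$, choose $q,r$ with $rs^2+vq^2=1+\theta^2$, and then $p$ with $p^2+rv=\theta$. The matrix
\[
a=\begin{pmatrix}p&q&r\\ s&\theta&q\\ v&s&p\end{pmatrix}=a^*
\]
has determinant $1$ and $\tr a=\tr a^{-1}=\theta$. The lower left entry of $a^{-1}$ is $v'=s^2+\theta v$, so $(v,v')$ can be any non-zero pair.

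Let $\beta$ and $\beta'$ be the upper right entries of $g$ and $g^{-1}$. Then $\tr(ga)=\theta+\beta v$ and $\tr((ga)^{-1})=\theta+\beta'v'$. It suffices to make these equal to $\lambda\theta$ and $\lambda^{-1}\theta$ for some $\lambda\in\F_4^\times$. A non-zero solution $(v,v')$ exists with $\lambda=1$ if $\beta\beta'=0$, and with any $\lambda\ne1$ otherwise.
\end{proof}

\subsection{Two orbital graphs}

Fix $\sigma\in\Omega$ and an involution $z$ of $J=C_S(\sigma)$. Write $H=H_z$ and $Z=Z_z=\langle\zeta\rangle$. Note that $C_J(z)=\langle z\rangle\times A_5\le H$. Since $J_1$ has no element of order $4$, every element of $\Omega$ commuting with $z$ inverts $Z$.

Up to conjugacy, $L_3(4)$ has only one involutory automorphism centralizing a subgroup $A_5$ \cite{Atlas}. So we may identify $H/Z$ with $L_3(4)$ in such a way that $\sigma$ acts as $g\mapsto(g^*)^{-1}$, with centralizer $A_5$. The class $\sigma^H$ has $672$ elements, and its image modulo $Z$ has $336$. Also $\sigma^\zeta=\sigma z$. Exactly $|C_S(z):C_J(z)|=1344$ elements of $\Omega$ commute with $z$. Therefore
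\begin{equation}\label{halves}
\sigma^Hz=\sigma^H,\qquad \Omega\cap C_X(z)=\sigma^H\sqcup\sigma^H\zeta .
\end{equation}

The group $H$ has two classes $K_1,K_2$ of elements of order $5$. Each is closed under inversion, squaring interchanges them, and $C_H(f)=Z\times\langle f\rangle$ for $f\in K_i$. By Lemma \ref{L34}, $\sigma$ inverts some $f_i\in K_i$, so $K_i$ is $\sigma$-invariant. Let $\Gamma_i$ be the $S$-orbital containing $(\sigma,\sigma f_iz)$.

\begin{lemma}\label{graphs}
$\Gamma_1$ and $\Gamma_2$ are distinct $X$-invariant graphs of valency $87780$. If $\tau,v\in\Omega$ and $\sigma v,\tau v\in K_i$, then $\tau\in\sigma^H$, and $vz$ is a common neighbour of $\sigma$ and $\tau$ in $\Gamma_i$.
\end{lemma}

\begin{proof}
We first show that $(u,ufz)\in\Gamma_i$ whenever $u\in\sigma^H$ inverts $f\in K_i$. Conjugating by $H$, assume $f=f_i$. Then $u\in\sigma C_H(f)$, and $\sigma$ inverts the cyclic group $C_H(f)$. So $u=\sigma g^2=\sigma^g$ or $u=\sigma^g\zeta$ for some $g\in C_H(f)$. By \eqref{halves} the first alternative holds, and $(u,ufz)=(\sigma,\sigma fz)^g$.

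Two involutions with product in $K_i$ are conjugate under a power of that product, and both invert it. This gives the second assertion of the lemma. Taking $(u,f)=(\sigma f_iz,f_i^{-1})$ shows that $\Gamma_i$ is symmetric, and taking $(u,f)=(\sigma,f_i^{-1})$ shows that it is $\sigma$-invariant.

An element of $J$ conjugating $f_iz$ to $f_jz$ lies in $C_J(z)\le H$. Hence $i=j$, and the element lies in $J\cap C_H(f_i)=\langle z\rangle$. So the graphs are distinct and have valency $|J|/2$.
\end{proof}

The proof shows that $\Gamma_i$ does not depend on the choice of $f_i$. Since $S$ is transitive on the pairs $(\sigma,z)$, the set $\{\Gamma_1,\Gamma_2\}$ does not depend on $(\sigma,z)$ either. We may therefore choose $z$ afresh in each case below.

\subsection{Common neighbours}

\begin{lemma}\label{local}
Let $\sigma,\tau\in\Omega$ be distinct, and suppose that $Q=C_S(\sigma)\cap C_S(\tau)$ has order greater than $2$. Then $\sigma$ and $\tau$ have a common neighbour in each $\Gamma_i$.
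\end{lemma}

\begin{proof}
Put $c=\sigma\tau$, so that $\sigma$ inverts $c$ and $Q=C_J(c)$. We use three observations.
\begin{itemize}
\item If $\sigma$ normalizes a subgroup of even order, it centralizes an involution there, as the number of involutions is odd.
\item If $z\in Q$ is an involution, then $c\in H_z$, as $\sigma$ and $\tau$ both invert $Z_z$.
\item If $c\in Z_y$ for an involution $y\in J$, then $Q\ge C_J(y)$, so $3$ divides $|Q|$.
\end{itemize}
An element of order $11$ or $19$ in $Q$ would generate a group containing $c$, and $\sigma$ would both centralize and invert $c$, which is impossible. This leaves four cases.

\smallskip
1. \emph{$Q$ contains an element $x$ of order $3$.} Write $C_S(x)=T\times L$ as in (F3). From $C_J(x)\cong3\times D_{10}$ we get $C_T(\sigma)=\langle x\rangle$ and $C_L(\sigma)\cong D_{10}$, whence $L\langle\sigma\rangle\cong PGL_2(9)$. As $J$ has one class of elements of order $3$, the group $C_S(x)$ is transitive on $\Omega\cap C_X(x)$. Thus $\tau=\sigma^{ht}$, where $h\in L$, and $t\in T$ is inverted by $\sigma$.

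Choose an involution $z\in C_S(L)$ commuting with $\sigma$. It inverts $T$, and $L\le H_z$. Squaring interchanges the two classes of elements of order $5$ in $L$, so each $K_i$ contains one of them. By Lemmas \ref{A6} and \ref{graphs}, $\sigma$ and $\sigma^h$ have a common neighbour $vz$ with $v\in\sigma L$. Both $v$ and $z$ invert $t$, so $t$ centralizes $vz$. Hence $vz$ is also adjacent to $\sigma^{ht}=\tau$.

\smallskip
2. \emph{$Q$ contains an element $x$ of order $5$.} Being inverted by $\sigma$, the element $c$ lies in the factor $3^2{:}4$ of $C_S(x)$. If $c$ has order $3$, it commutes with the elements of order $3$ in $C_J(x)$. Otherwise $c$ has order $2$ or $4$. The involution $z\in\langle c\rangle$ then lies in $Q$, so $c\in C_{H_z}(x)=Z_z\times\langle x\rangle$, and $c\in Z_z$. Either way case 1 applies.

\smallskip
3. \emph{$Q$ contains an element $x$ of order $7$.} As $C_J(x)=\langle x\rangle$, the group $R=C_S(x)$ has odd order, so $|R|=49$. If $P\ge R$ is a Sylow $7$-subgroup, then $R=\langle x\rangle\times Z(P)$, and all subgroups of order $7$ in $R$ except $Z(P)$ are $P$-conjugate. So $Z(P)$ is the only one with centralizer of order $1372$. It follows that $\sigma$ normalizes and inverts $Z(P)$, and that $c\in Z(P)$. Now $C_S(c)$ has even order, so $Q$ contains an involution $z$, and $c\in H=H_z$.

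Consider the set
\[
Y=\{v\in\sigma H:\sigma v,\ \tau v\in K_i\}.
\]
It is closed under inversion, because $K_i$ is closed under inversion and is normalized by $\sigma$ and $\tau$. Its size is the number of ways of writing $c$ as a product of two elements of $K_i$.

The irreducible characters of $H$ of degree prime to $35$ are the trivial one, three of degree $36$ and four of degree $64$. They take the values $\pm1$ on $K_i$ and $1$ on $c$ \cite{Atlas}. Every other irreducible character vanishes on $K_i$ or on $c$. The class multiplication formula gives
\[
|Y|=\frac{80640}{20^2}\Bigl(1+\frac3{36}+\frac4{64}\Bigr)=231 .
\]
This is odd, so $Y$ contains an involution, and Lemma \ref{graphs} applies.

\smallskip
4. \emph{$Q$ is a $2$-group.} Then $Q$ contains a four-group $\langle z,w\rangle$ and lies in a Sylow $2$-subgroup $U$ of $J$. For $1\ne y\in U$ we have $U\le H_y$, so $Z_y$ centralizes $U$. The seven groups $Z_y$ therefore normalize one another. They meet pairwise trivially, so they generate an abelian group $E\le H=H_z$ of exponent $4$, inverted by $\sigma$. The involutions of $E$ lie in $C_J(U)=U$ and are all squares in $E$. Hence $E\cong4^3$.

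Use bars for images in $H/Z$. We may arrange that $\bar U=\{I+\beta N^2\}$, since this is a Sylow $2$-subgroup of the centralizer of $\sigma$. The centralizer of $\bar w$ is then the upper unitriangular group, and the elements of it inverted by $\sigma$ form $\mathcal E$, of order $16$. Thus $\bar E=\mathcal E$ and $c\in E$.

Since $3$ does not divide $|Q|$, the element $c$ belongs to the set $E_0$ of the $42$ elements of $E$ outside all the $Z_y$. A subgroup $(7{:}3)\times\langle\sigma\rangle$ of $N_J(U)\times\langle\sigma\rangle$ acts on $E$. Its elements of orders $2$, $3$ and $7$ have fixed subgroups $U$, some $Z_y$, and $1$, respectively. So it acts regularly on $E_0$. It also fixes $\sigma$ and preserves $\Gamma_i$. Hence it suffices to find one $c'\in E_0$ for which $\sigma$ and $\sigma c'$ have a common neighbour.

Take $e\in E$ with $e^2\notin\langle z\rangle$. By \eqref{halves} we may assume $\sigma e\in\sigma^H$, and conjugation by $E$ then gives $\sigma eU\subseteq\sigma^H$. The eight elements of $eU$ have the same square, so only two of them lie outside $E_0$. We may therefore also assume $e,ez\in E_0$.

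Lemma \ref{L34}, with $g=\bar e^{-1}$, provides $a,b\in K_i$ such that $\sigma$ inverts $a$ and $c'=ab^{-1}\in eZ$. The involution $v=\sigma a$ satisfies $\sigma v=a$ and $(\sigma c')v=b$. By Lemma \ref{graphs}, $\sigma$ and $\sigma c'$ have a common neighbour, and $\sigma c'\in\sigma^H$. Now \eqref{halves} forces $c'\in\{e,ez\}\subseteq E_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ON}]
The character $\chi$ of (F4) has the following values on $J$. Recall from case 3 that an element of order $7$ in $J$ has centralizer of order $49$ in $S$.
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|cccccccccc}
order&1&2&3&5&6&7&10&11&15&19\\ \hline
number&1&1463&5852&11704&29260&25080&35112&15960&23408&27720\\
$\chi$&10944&64&9&$-1$&1&3&$-1$&$-1$&$-1$&0
\end{tabular}
\end{center}
The average is $1$, so $\chi$ occurs once in $\mathbb C\Omega$. The adjacency matrix $M_i$ of $\Gamma_i$ therefore acts on this constituent as a scalar $\lambda_i$.

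Put $k=87780$ and $t=k(n-k)$. For the trace inner product, $M_1$ and $M_2$ are orthogonal and have squared norm $nk$. Bessel's inequality, applied to the projection onto the $\chi$-constituent, gives $10944(\lambda_1^2+\lambda_2^2)\le nk$. So we can choose $i$ with
\[
m:=10944\lambda_i^2\le nk/2<0.52\,t .
\]

On the orthogonal complement of the constants and the $\chi$-constituent, each eigenspace of $M_i$ is $X$-invariant, and so has dimension at least $25916$ by (F4). In the notation of Lemma \ref{trace},
\[
\sum\mu_j^4\le\frac{m^2}{10944}+\frac{(t-m)^2}{25916}\le\frac{2.4\,m^2+(t-m)^2}{25916}\le\frac{t^2}{25916},
\]
where the last step uses $3.4\,m\le2t$. Thus \eqref{fourth} holds with $d=25916$.

A pair whose stabilizer in $S$ has order at most $2$ lies in an orbital of valency $\ell\ge87780$. As $n/k<30$, we have $n(n/k-1)^2/d<29^2n/d<85200$, so such a pair has a common neighbour in $\Gamma_i$. Lemma \ref{local} covers the other pairs, and Lemma \ref{easy}(b) completes the proof.
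\end{proof}

\section{$\gcp(G)=3$ for finite non-solvable groups}

Call a non-abelian finite simple group $S$ \emph{good} if $S=(AxA)^2$ for some $x\in S$ and some $A<S$ whose $S$-conjugacy class is invariant under $\Aut(S)$.

\begin{claim}\label{reduction}
If every non-abelian finite simple group is good, then Theorem \ref{main} holds.
\end{claim}

\begin{proof}
A factorization of the required kind lifts from a quotient by taking preimages. Since $G$ has a non-abelian chief factor, we may assume that it has a minimal normal subgroup $N=S^r$, with $S$ non-abelian simple. Take $A$ and $x$ as in the definition; clearly $A\ne1$. Put $B=A\times\dots\times A\le N$, $y=(x,\dots,x)$ and $M=N_G(B)$.

As $1<B<N$, we have $M<G$. The group $G$ permutes the simple factors of $N$, and the class of $A$ is $\Aut(S)$-invariant, so every $G$-conjugate of $B$ is an $N$-conjugate. Hence $G=MN$, and
\[
(MyM)^2\supseteq M(ByB)^2=MN=G .
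\]
Multiplying on the right by $y^{-2}$ gives $G=MM^{y^{-1}}M^{y^{-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We go through the classification and show that each $S$ is good.

1. \emph{$S$ is alternating of degree $n\ne6$.} The point stabilizers form a class invariant under $\Aut(S)=S_n$, and Lemma \ref{easy}(a) applies with $k=n-1$.

2. \emph{$S$ is of Lie type in characteristic $p$.} Here we include $A_6\cong L_2(9)$ and exclude the Tits group. Then $S$ has a $BN$-pair with finite Weyl group in which $B$ is the normalizer of a Sylow $p$-subgroup \cite[Chapter 2]{GLS}. The class of $B$ is invariant by Sylow's theorem, and Theorem \ref{BN} applies.

3. \emph{$S$ is the Tits group or a sporadic group other than $O'N$.} Take $A$ from the appendix. In each case $S$ has just one class of maximal subgroups isomorphic to $A$ \cite{Atlas}. So this class is invariant, and $\Aut(S)$ acts on it. For the groups in Table \ref{large} we have $k>n/2$, and Lemma \ref{easy}(a) applies.

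For the groups in Table \ref{five}, only one orbital has the largest valency $k$, so it is an $\Aut(S)$-invariant graph. Its eigenspaces on the vectors of sum $0$ are $S$-modules without trivial constituents, and so have dimension at least $d$. For $J_3$ we have $\ell d/n>4.4$ and $n/k<3.02$. For the other four groups we have $\ell d/n>2$ and $n/k<2.2$. Thus \eqref{criterion} holds, with $X=\Aut(S)$, for every pair of distinct vertices, and Lemma \ref{easy}(b) applies.

4. \emph{$S=O'N$.} Use Proposition \ref{ON}. The class of $A$ is invariant because $S$ is transitive on $\Omega$.
\end{proof}

\begin{remark}
For $S=M_{12}$, the table in the arXiv version of \cite{CGLMS} lists $A=M_{11}$. An outer automorphism interchanges the two classes of such subgroups, so that entry does not cover $M_{12}.2$. The maximal subgroup $L_2(11)$ used here does.
\end{remark}

\section*{Appendix}

In both tables $A$ is maximal in $S$, $n=|S:A|$, and $k$ is the largest subdegree of $S$. In Table \ref{five}, $\ell$ is the least non-trivial subdegree of $\Aut(S)$, and $d$ is the least degree of a non-trivial constituent of $1_A^S$.

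For the subdegrees see \cite{PS,ILLSS} and the database described in \cite{Muller}; those of the Monster also appear in \cite[Table 1]{BMW}. For the permutation characters see \cite{Atlas,BL}. The action of the Tits group is its rank $5$ action on the points of the generalized octagon of order $(2,4)$, with subdegrees $1,10,80,640,1024$.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|r|r|}\hline
$S$&$A$&$n$&$k$\\ \hline
$M_{11}$&$M_{10}$&11&10\\
$M_{22}$&$L_3(4)$&22&21\\
$M_{23}$&$M_{22}$&23&22\\
$M_{24}$&$M_{23}$&24&23\\
$J_2$&$U_3(3)$&100&63\\
$HS$&$M_{22}$&100&77\\
$McL$&$U_4(3)$&275&162\\
$Co_3$&$McL{:}2$&276&275\\
${}^2F_4(2)'$&$2.[2^8].5.4$&1755&1024\\
$Suz$&$G_2(4)$&1782&1365\\
$He$&$S_4(4){:}2$&2058&1360\\
$Co_2$&$U_6(2){:}2$&2300&1408\\
$Fi_{22}$&$2.U_6(2)$&3510&2816\\
$Ru$&${}^2F_4(2)$&4060&2304\\
$Fi_{23}$&$2.Fi_{22}$&31671&28160\\
$Fi_{24}'$&$Fi_{23}$&306936&275264\\
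$Co_1$&$3.Suz{:}2$&1545600&1111968\\
$Ly$&$G_2(5)$&8835156&5812500\\
$Th$&${}^3D_4(2){:}3$&143127000&105670656\\
$B$&$2.{}^2E_6(2){:}2$&13571955000&11174042880\\
$M$&$2.B$&97239461142009186000&64353605265653760000\\ \hline
\end{tabular}
\medskip
\caption{Actions with a subdegree greater than $n/2$}\label{large}
\end{table}

\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|r|r|r|r|}\hline
$S$&$A$&$n$&$k$&$\ell$&$d$\\ \hline
$M_{12}$&$L_2(11)$&144&66&22&16\\
$J_1$&$L_2(11)$&266&132&11&56\\
$J_3$&$L_2(16){:}2$&6156&2040&85&323\\
$HN$&$2.HS.2$&1539000&739200&1408&3344\\
$J_4$&$2^{11}{:}M_{24}$&173067389&82575360&15180&889111\\ \hline
\end{tabular}
\medskip
\caption{Actions to which Lemma \ref{trace} applies directly}\label{five}
\end{table}

\end{document}
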